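\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}

\title{MASS TERMS AND GHOST DECOUPLING IN HIGHER-DERIVATIVE
TWO-DIMENSIONAL FERMION THEORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify and quantize all local, charge-conserving mass terms of the
two-dimensional fermion theory of order $2N+1$ that are Lorentz invariant,
Hermitian and free of tachyons. These conditions were thought to select a
single mass term. They admit a $(2N+1)$-parameter family, whose spectra are
characterized by one polynomial inequality. For every member we find the
largest positive-metric algebra generated by linear local fields. It
describes up to $N+1$ Dirac fermions, with arbitrary distinct masses. We then
prove a uniqueness theorem that replaces the earlier one. Among all these
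mass terms and all their power-counting renormalizable gauge couplings,
exactly one Lagrangian, up to its mass and a chiral phase, preserves the
physical algebra in every external field. Its Thirring and Schwinger models
have, for every $N$, the same physical correlation functions as the ordinary
models with one massive and $2N$ massless flavors.
\end{abstract}

\section{Introduction}

Field equations of higher order improve ultraviolet behavior at the price of
negative-norm states \cite{PU}, and it is still debated when such states are
harmless \cite{recent}. For a spin-$1/2$ field whose wave operator is a
polynomial in $i\partial\!\!\!/$, the free theory is well understood. The
masses can be chosen at will, and when they are distinct the field splits
into Dirac fields of alternating metric \cite{PU,Villasenor,Kruglov}.

Two dimensions allow a more rigid class of models, in which a fermion with a
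kinetic term of order $2N+1$ carries Lorentz spin $\pm(N+1/2)$. The massless
models and their gauged versions were studied in Refs.~\cite{BN,ABLN,BAL}.
Belvedere, Amaral, Carvalhaes and Lemos \cite{BACL} added a mass. They
concluded that Lorentz invariance, hermiticity and the absence of tachyons
leave only the term $m\overline\xi\,\Box^N\xi$, which gives one massive and
$2N$ massless first-order fermions (``infrafermions''). For $N=1$ they
quantized the model and identified a positive-metric subalgebra. They also
bosonized a first-order Thirring model, but left open its equivalence with
the interacting higher-derivative theory, as well as the coupling to a gauge
field.

In this paper we treat these questions at every order. The results are the
following.
\begin{itemize}
\item[(i)] The mass term is not unique. Masses $m_1,\dots,m_{2N+1}$ occur if
and only if $\prod_j(s-m_j^2)\le s^{2N+1}$ for all real $s$. We give all the
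Lagrangians with a given spectrum.
\item[(ii)] Each theory has a unique largest positive-metric algebra
generated by linear local fields. It contains one Dirac fermion for each
point at which $\prod_j(s-m_j^2)$ passes from negative to positive values.
Degenerate and vanishing masses are included.
\item[(iii)] The mass term of Ref.~\cite{BACL} is singled out by
interaction. It is the only one that has a power-counting renormalizable
gauge coupling preserving this algebra, and that coupling is unique.
\item[(iv)] With that coupling, the higher-derivative Thirring and Schwinger
models reduce exactly, on their physical fields, to ordinary models of
positive metric.
\end{itemize}

Section II classifies the mass terms and their gauge couplings. Section III
gives a first-order form of the functional integral, from which the free
theory is quantized in Section IV. The uniqueness theorem is proved in
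Section V. Section VI treats the interacting models and their bosonization,
and Section VII contains final remarks. Two steps of the argument are placed
in appendices.

\section{Description of the Model}

Let $n=2N+1$ with $N\ge1$. Up to an overall sign for even $N$, the massless
Lagrangian density used in Ref.~\cite{BACL} is\footnote{We use
$x^\pm=(x^0\pm x^1)/2$ and $\partial_\pm=\partial_0\pm\partial_1$. The symbol
$k_\pm$ denotes both the operator $i\partial_\pm$ and its value $k_0\pm k_1$
on $e^{-ikx}$. We write
$$s=k_+k_-=-\Box,\qquad
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\kappa=i\gamma^0\partial\!\!\!/=\begin{pmatrix}k_-&0\\0&k_+\end{pmatrix}.$$
A star on a polynomial conjugates its coefficients. By ``derivatives'' of
given fields we mean linear combinations of their components with
coefficients polynomial in $k_\pm$.}
$\xi^\dagger\kappa^n\xi$. A boost acts by $k_\pm\to\Lambda^{\mp1}k_\pm$ and
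$\xi_{1,2}\to\Lambda^{\mp n/2}\xi_{1,2}$.

By a {\it mass term} we mean a nonzero local bilinear in $\xi^\dagger$ and
$\xi$ that is Hermitian, is Poincar\'e invariant and has fewer than $n$
derivatives. A diagonal monomial $\xi_\alpha^*k_+^ak_-^b\xi_\alpha$ can be
invariant only if $|a-b|=n$, so it is excluded. The monomial
$\xi_2^*k_+^ak_-^b\xi_1$ is invariant exactly when $a=b$. The general theory
is therefore
\begin{equation}
{\cal L}_0=\xi^\dagger K\xi,\qquad
K=\begin{pmatrix}k_-^n&-P^*(s)\\-P(s)&k_+^n\end{pmatrix},\qquad
P(s)=\sum_{a=0}^Nc_as^a\ne0 ,
\label{L0}
\end{equation}
and we have
\begin{equation}
K^{-1}=\frac1{Q(s)}\begin{pmatrix}k_+^n&P^*\\P&k_-^n\end{pmatrix},\qquad
Q(s)=s^n-P(s)P^*(s).
\label{inv}
\end{equation}
A constant phase of $P$ can be removed by a chiral rotation. Tachyons are
absent, in the sense that all frequencies are real for all real $k_1$, exactly
when
\begin{equation}
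Q(s)=\prod_{j=1}^n(s-m_j^2),\qquad m_j\ge0 .
\label{Q}
\end{equation}
Among monomials $P=cs^a$ this forces $a=N$, which is the model of
Ref.~\cite{BACL}. Sums of monomials behave differently.

Equations (\ref{inv}) and (\ref{Q}) imply
\begin{equation}
W(s)\equiv s^n-\prod_{j=1}^n(s-m_j^2)\ \ge\ 0\qquad\mbox{for all real }s .
\label{W}
\end{equation}
Conversely, let masses that are not all zero satisfy (\ref{W}). Then $W$ has
degree $2N$ and leading coefficient $\sum_jm_j^2$, and its real zeros have
even multiplicity. Its zeros thus form $N$ pairs $z_l,z_l^*$. By unique
factorization, the solutions of $PP^*=W$ are
\begin{equation}
P(s)=e^{i\alpha}\Big(\sum_jm_j^2\Big)^{1/2}\prod_{l=1}^N(s-z_l),
\label{P}
\end{equation}
with one zero taken from each pair. This proves our first result.

\medskip
{\it The tachyon-free spectra are exactly those that obey (\ref{W}). The mass
terms with a given spectrum are those of (\ref{P}), and there are at most
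$2^N$ of them up to a chiral rotation.}
\medskip

For $N=1$ we have $W=e_1s^2-e_2s+e_3$, where the $e_i$ are the elementary
symmetric functions of the $m_j^2$. For nonzero masses put $\ell_j=1/m_j$.
Then
\begin{equation}
4e_1e_3-e_2^2=e_3^2(\ell_1+\ell_2+\ell_3)(\ell_2+\ell_3-\ell_1)
(\ell_3+\ell_1-\ell_2)(\ell_1+\ell_2-\ell_3).
\end{equation}
Three masses therefore occur precisely when their Compton wavelengths are the
sides of a possibly degenerate triangle. For example,
\begin{equation}
P=7Ms-36M^3\quad\mbox{gives}\quad Q=(s-4M^2)(s-9M^2)(s-36M^2).
\end{equation}
This theory meets all the requirements of Ref.~\cite{BACL}, conserves parity
because $P$ is real, and has no massless mode.

Appendix A gives the corresponding facts for general $N$. The allowed spectra
contain an open subset of $\mathbb R^n$. If $0<m_1<\dots<m_n$, the $N+1$
masses $m_1,m_3,\dots,m_n$ can be prescribed arbitrarily. Parity-invariant
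theories with $n$ distinct nonzero masses exist at every order. From now on
we assume (\ref{Q}).

To include a gauge field, put $D_\pm=k_\pm+A_\pm$ and
$D={\rm diag}(D_-,D_+)$. A gauge coupling is {\it admissible} if it is a
Hermitian, Lorentz-invariant bilinear built from products of at most $n$
factors $D_\pm$, and reduces to (\ref{L0}) at $A=0$. The bound on the number
of factors says that no coupling constant has negative mass dimension. Pauli
terms are included, since the field strength is proportional to
$F=[D_+,D_-]$. Counting boost weights as before gives
\begin{equation}
K_A=\begin{pmatrix}D_-^n&-M_A^\dagger\\-M_A&D_+^n\end{pmatrix}.
\label{KA}
\end{equation}
Here $M_A$ is a linear combination of products of $a$ factors $D_+$ and $a$
factors $D_-$, in any order, with $a\le N$. The coefficients of the products
with a given $a$ add up to $c_a$. Moving every $D_+$ to the left and every
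$D_-$ to the right, we obtain
\begin{equation}
M_A=\sum_{a,b=0}^ND_+^a\,c_{ab}\,D_-^b,\qquad c_{ab}=c_a\delta_{ab}+h_{ab}.
\label{MA}
\end{equation}
The $h_{ab}$ are polynomials without constant term in $F$ and its
derivatives. They vanish if $a=N$ or $b=N$, because each $F$ uses up one
$D_+$ and one $D_-$.

\section{Functional Approach}

We lower the order by a variant of the Ostrogradski construction (compare
Refs.~\cite{Villasenor,BAL}). Introduce two-component fields
$\Psi_0=\xi,\Psi_1,\dots,\Psi_{2N}$, set $\Psi_n=0$, and consider
\begin{equation}
{\cal L}'=\sum_{a=0}^{2N}\Psi_{2N-a}^\dagger(D\Psi_a-\Psi_{a+1})
-\sum_{a,b=0}^N\Psi_a^\dagger C_{ab}\Psi_b,\qquad
C_{ab}=\begin{pmatrix}0&c_{ba}^*\\c_{ab}&0\end{pmatrix}.
\label{L1}
\end{equation}
This action is Hermitian.

No term contains two fields with index larger than $N$, so these fields are
Lagrange multipliers. Integrating over them imposes $\Psi_{a+1}=D\Psi_a$ for
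$a<N$, together with the adjoint relations. The constraints are triangular in
$\Psi_1,\dots,\Psi_N$ with constant diagonal. Integration over these fields
therefore sets $\Psi_a=D^a\xi$ with a constant Jacobian. What remains is
$\Psi_N^\dagger D\Psi_N-\sum\Psi_a^\dagger C_{ab}\Psi_b$, which equals
$\xi^\dagger K_A\xi$ up to a total derivative. Thus (\ref{L1}) and (\ref{KA})
have the same generating functional for $\xi$. Unlike the interpolating
functional of Ref.~\cite{BACL}, this one adds no propagating field.

With $C_{ab}=0$ for $a>N$, the equations of motion are
\begin{equation}
D\Psi_a=\Psi_{a+1}+\sum_{b=0}^NC_{2N-a,b}\Psi_b .
\label{eom}
\end{equation}
This is a linear hyperbolic system with characteristic speeds $\pm1$, so its
Cauchy problem is well posed for every smooth $A$. Used recursively,
(\ref{eom}) gives $\Psi_a=(i\partial_0)^a\xi$ plus terms with fewer time
derivatives, for $a\le2N$. For $N=1$, $P=ms$ and $A=0$, the $\Psi_a$ are the
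phase space variables of Ref.~\cite{BACL} up to constant phases.

\section{Canonical Quantization}

The nonvanishing equal-time anticommutators that follow from (\ref{L1}) are
\begin{equation}
\{\Psi_a(x),\Psi_b^\dagger(y)\}=\delta_{a+b,2N}\,\delta(x^1-y^1).
\label{car}
\end{equation}
In the rest of this section $A=0$. By induction on $a$, (\ref{car}) gives
$\{(i\partial_0)^a\xi,\xi^\dagger\}=\delta_{a,2N}\,\delta(x^1-y^1)$ for
$a\le2N$. Hence
\begin{equation}
\{\xi(x),\xi^\dagger(y)\}=\int\frac{dk_1}{2\pi}\oint\frac{dk_0}{2\pi i}\,
K^{-1}(k)\,e^{-ik(x-y)},
\label{S}
\end{equation}
where the contour encloses all poles. Indeed, the right side solves the field
equation, and it has these Cauchy data because
$K^{-1}=k_0^{-n}[1+O(1/k_0)]$. The Wightman functions
$\langle\xi\xi^\dagger\rangle$ and $\langle\xi^\dagger\xi\rangle$ are the
contributions of the poles with $k_0>0$ and $k_0<0$, respectively. The higher
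functions follow from Wick's theorem.\footnote{Massless poles make this
splitting ambiguous at $k=0$. To show that a field is not positive we use
only test functions that vanish near $k=0$. The fields that we retain have no
massless poles, and their anticommutators split unambiguously.}

A {\it linear field} is an expression $v\xi$, where $v=(v_1,v_2)$ is a row of
polynomials in $k_\pm$. The two-point functions of $v\xi$ with
$(w\xi)^\dagger$ are obtained by replacing $K^{-1}$ with the {\it kernel}
$vK^{-1}w^\dagger$. A polynomial kernel contributes nothing.

We call a linear field {\it positive} if its two-point functions are positive
semidefinite. Their Fourier transforms must then be positive measures, by the
Bochner--Schwartz theorem. A pole of order $l$ along a mass shell produces
the $(l-1)$th derivative of a delta function across the shell. A positive
field can therefore have only simple poles, with nonnegative residues in
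$k_0$. We now find all such fields. The signs that enter are an instance of
the sign characteristic of Hermitian matrix polynomials \cite{GLR}.

\subsection*{The Massless Modes}

Write $P=s^\nu P_0$ with $P_0(0)\ne0$, and put $N'=N-\nu$ and $p=2N'+1$. Then
\begin{equation}
K=\kappa^\nu K_0\kappa^\nu,\qquad Q=s^{2\nu}Q_0,\qquad
Q_0=s^p-P_0P_0^*,\qquad Q_0(0)<0,
\end{equation}
where $K_0$ is the matrix (\ref{L0}) with $n,P$ replaced by $p,P_0$. The
kernel of $v\xi$ with itself is
\begin{equation}
\frac{k_+^n|v_1|^2+2\,{\rm Re}(Pv_2v_1^*)+k_-^n|v_2|^2}{s^{2\nu}Q_0}.
\end{equation}
Suppose that $v_1$ vanishes on the line $k_-=0$ to an order $d<\nu$. The
first term of the numerator vanishes to order exactly $2d$, and the other two
to higher order. There is then a pole of order $2(\nu-d)\ge2$, and the field
is not positive. The same argument applies to $v_2$ on the line $k_+=0$.

Every positive field is thus a derivative of $\xi'=\kappa^\nu\xi$. The kernel
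of $\xi'$ is $K_0^{-1}$, which has no massless pole.

\subsection*{The Massive Modes}

The field $\rho=K_0\xi'$ has polynomial kernels with all derivatives of
$\xi'$, so we may work modulo derivatives of $\rho$. Then $Q_0\xi'\equiv0$
and $k_+^p\xi_2'\equiv P_0\xi_1'$. Since $Q_0(0)\ne0$, both $s$ and $k_+$ have
polynomial inverses modulo $Q_0$. Any derivative of $\xi'$ is therefore
equivalent to $f(k)\xi_1'$ for a single polynomial $f$. Its kernel is
$|f|^2k_+^p/Q_0$, up to a polynomial.

Near a root $\sigma>0$ write $Q_0\simeq q_\sigma(s-\sigma)^{r_\sigma}$. We
call $\sigma$ {\it physical} if $r_\sigma$ is odd and $q_\sigma>0$, that is,
if $Q$ passes there from negative to positive values. Let $(s-\sigma)^d$ be
the highest power that divides $f$. At all but finitely many points of the
shell, the pole has order $r_\sigma-2d$. If this order is one, the residue in
$k_0$ has the sign of $q_\sigma$, because $k_+^p/k_0>0$ on both branches.
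Positivity is thus equivalent to $d\ge d_\sigma$ for every $\sigma$, where
\begin{equation}
d_\sigma=\begin{cases}(r_\sigma-1)/2&\mbox{if $\sigma$ is physical},\\
\lceil r_\sigma/2\rceil&\mbox{otherwise}.\end{cases}
\label{d}
\end{equation}
Hence the positive fields are exactly the derivatives of $\rho$ and
\begin{equation}
\varphi_0=R(s)\,\xi_1',\qquad R(s)=\prod_\sigma(s-\sigma)^{d_\sigma}.
\end{equation}
In particular they form a linear space. We denote by ${\cal F}$ the algebra
generated by them and their adjoints.

To identify its representation, define for each physical root
\begin{equation}
\psi_{\sigma,1}=\frac{|q_\sigma|^{-1/2}}{\sigma^{N'}}\,
\frac{Q_0(s)}{(s-\sigma)^{(r_\sigma+1)/2}}\;k_-^{N'}\xi_1',\qquad
\psi_{\sigma,2}=\frac{k_-}{\sqrt\sigma}\,\psi_{\sigma,1}.
\label{psi}
\end{equation}
The kernel of $\psi_{\sigma,1}$ with itself is
$q_\sigma^{-1}(s/\sigma)^{2N'}k_+Q_0/(s-\sigma)^{r_\sigma+1}$. Up to
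polynomials, the kernel of $\psi_\sigma$ is therefore
\begin{equation}
\frac1{s-\sigma}\begin{pmatrix}k_+&\sqrt\sigma\\ \sqrt\sigma&k_-\end{pmatrix},
\end{equation}
which is that of a canonical Dirac field of mass $\sqrt\sigma$. The kernels
between different roots are polynomials.

These fields account for all of ${\cal F}$ up to null fields. To see this,
let $Z(s)$ be the product of the factors $s-\sigma$ over the physical roots.
By (\ref{d}), $ZR^2/Q_0$ is a polynomial. Hence $Z\varphi_0$, like $\rho$,
has vanishing two-point functions with all positive fields. Next,
$k_+^{N'}\psi_{\sigma,1}=f_\sigma(s)\varphi_0$, where the polynomial
$f_\sigma$ is nonzero at $\sigma$ and zero at the other physical roots. Thus
$1-\sum_\sigma f_\sigma(s)/f_\sigma(\sigma)$ is divisible by $Z$, and
$\varphi_0$ is a derivative of the $\psi_\sigma$ plus a null field. Wick's
theorem now gives the second result.

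\medskip
{\it The algebra ${\cal F}$ has positive semidefinite Wightman functions and
contains every algebra generated by linear fields that has this property. Its
Hilbert space, after division by null vectors, is the Fock space of one free
Dirac fermion of mass $\sqrt\sigma$ for each physical root $\sigma$.}
\medskip

The number of physical roots lies between $1$ and $N'+1$. For $P=ms^N$ the
positive fields are the derivatives of $\kappa^N\xi$. The subalgebra chosen
in Ref.~\cite{BACL} for $N=1$ is therefore maximal.

At the other extreme, let $0<m_1<\dots<m_n$. Then (\ref{psi}) can be used at
every root. Since $Q\xi=0$, it defines exact solutions $\psi_j$ of the Dirac
equation, with metric $\epsilon_j={\rm sgn}\,Q'(m_j^2)=(-1)^{j-1}$. Lagrange
interpolation and the equation $k_+^n\xi_2=P\xi_1$ give
\begin{equation}
\xi=\sum_{j=1}^n\frac{\epsilon_j}{|Q'(m_j^2)|^{1/2}}
\begin{pmatrix}k_+^N\,\psi_{j,1}\\ e^{i\theta_j}k_-^N\,\psi_{j,2}\end{pmatrix},
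\qquad e^{i\theta_j}=\frac{P(m_j^2)}{m_j^n}.
\end{equation}
In contrast with the model of Ref.~\cite{BACL}, the map to infrafermions is
here local in both directions. The physical masses are $m_1,m_3,\dots,m_n$.
By Appendix A, {\it any $N+1$ distinct positive masses form the physical
spectrum of a theory of order $2N+1$.}

\section{Coupling to an External Gauge Field}

Let $A$ be smooth and of compact support. At early and late times $\xi$
coincides with free fields $\xi^{\rm in}$ and $\xi^{\rm out}$. We say that
{\it the ghosts decouple} if ${\cal F}^{\rm in}={\cal F}^{\rm out}$ for every
such $A$. We shall prove the following.

\medskip
{\it For a tachyon-free mass term with an admissible gauge coupling, the
ghosts decouple if and only if, after a constant chiral rotation,}
\begin{equation}
K_A=D^N(D-m\gamma^0)D^N,\qquad m>0 .
\label{good}
\end{equation}

Suppose first that (\ref{good}) holds. Then (\ref{eom}) becomes
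\begin{equation}
(D-m\gamma^0)\Psi_N=\Psi_{N+1},\qquad D\Psi_a=\Psi_{a+1}\quad(a\ne N),
\label{chain}
\end{equation}
so $\Psi_N,\dots,\Psi_{2N}$ obey a closed hyperbolic system. In the free
theory these fields are derivatives of $\Psi_N=\kappa^N\xi$, and their Cauchy
data generate ${\cal F}$. Their early and late Cauchy data determine each
other linearly. Hence ${\cal F}^{\rm in}={\cal F}^{\rm out}$.

For the converse, call a linear field $\chi$ {\it subsidiary} if it
anticommutes with the adjoints of all positive fields. Then $\chi^{\rm out}$
anticommutes with all odd elements of ${\cal F}^{\rm out}$. Decoupling thus
requires
\begin{equation}
\{\chi^{\rm out}(x),\varphi^{{\rm in}\,\dagger}(y)\}=0
\label{nec}
\end{equation}
for all subsidiary $\chi$ and all positive $\varphi$. The retarded and
advanced inverses of $K$ differ by $-i$ times (\ref{S}). The Yang--Feldman
equation \cite{YF} therefore gives for the left side of (\ref{nec}) the Born
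series
\begin{equation}
i\int d^2z\,\{\chi(x),\xi^\dagger(z)\}\,(K_A-K)\,
\{\xi(z),\varphi^\dagger(y)\}+O\big((K_A-K)^2\big),
\label{born}
\end{equation}
in which the anticommutators are those of the free theory. Solutions of
(\ref{eom}) depend smoothly on the amplitude of $A$, so each order in $A$
must vanish separately. We show that the first order does not vanish if
$\nu<N$.

For a root $\sigma>0$, consider the linear field
\begin{equation}
\zeta_\sigma=\frac{Q(s)}{s-\sigma}\,\xi_1
=s^\nu k_+^\nu\,\frac{Q_0(s)}{s-\sigma}\,\xi_1' .
\end{equation}
It is positive if $d_\sigma<r_\sigma$. Its kernel with $\varphi_0$ is
$s^\nu k_+^{\nu+p}R/(s-\sigma)$, so it is subsidiary if $d_\sigma\ge1$. By
(\ref{inv}), the kernel of $\xi$ with $\zeta_\sigma$ is, up to a polynomial,
\begin{equation}
\frac{u_\sigma(k)}{s-\sigma},\qquad
u_\sigma(k)=\begin{pmatrix}k_+^n\\P(\sigma)\end{pmatrix},\qquad
|P(\sigma)|^2=\sigma^n .
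\label{u}
\end{equation}

Take $\sigma$ to be the largest root. It has $q_\sigma>0$, and so
$d_\sigma<r_\sigma$. Since $\nu<N$, the degree of $Q_0$ is at least three.
Its roots cannot all be simple with positive slope, so some root $\tau$ has
$d_\tau\ge1$. The case $\tau=\sigma$ is allowed. We choose
\begin{equation}
\varphi=\zeta_\sigma,\qquad\chi=\zeta_\tau,\qquad
A_+=0,\qquad A_-=\partial_-\lambda,
\end{equation}
with $\lambda$ real and of compact support.

Between an incoming momentum $k$ and an outgoing momentum $k'$, the operator
$A_-=i[\lambda,k_-]$ has the matrix element
$i\tilde\lambda(k'-k)\,(k_--k_-')$. To vary a product of factors $D_\pm$, we
replace one $D_-$ by this expression, the factors on its left by primed
momenta and those on its right by unprimed momenta, and sum over the choices.
The first-order part of $K_A-K$ is thus
\begin{equation}
i\tilde\lambda(k'-k)\,V,\qquad
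V=\begin{pmatrix}k_-^n-k_-'^{\,n}&-Y\\-X&0\end{pmatrix}.
\end{equation}
The polynomials $X$ and $Y$ depend on the ordering chosen in $M_A$. We need
only two properties of them, which hold for every ordering.

First, each of their monomials has $a$ plus components and $a$ minus
components of $k$ and $k'$, with $a\le N$. On the shells $k^2=\sigma$ and
$k'^2=\tau$, put $t=k_+'/k_+$. Then
\begin{equation}
k_+^{a-i}\,k_+'^{\,i}\,k_-^{a-j}\,k_-'^{\,j}=\sigma^{a-j}\tau^j\,t^{\,i-j}.
\end{equation}
So $X$ and $Y$ become Laurent polynomials in $t$ with exponents between $-N$
and $N$.

Second, at $t=1$ the positions of the factors $D_+$ do not matter. The
variation of each product then telescopes to
$k_+^a(k_-^a-k_-'^{\,a})=\sigma^a-\tau^a$. Therefore
\begin{equation}
X(1)=P(\sigma)-P(\tau).
\label{X1}
\end{equation}

By (\ref{u}), the Fourier transform of the first-order term of (\ref{born})
is $\delta(k'^2-\tau)\,\delta(k^2-\sigma)\,\tilde\lambda(k'-k)\,{\cal T}$, up
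to a nonvanishing factor, where
\begin{equation}
{\cal T}=u_\tau(k')^\dagger Vu_\sigma(k)
=k_+^n\Big\{t^n\big[\sigma^n-P(\sigma)Y(t)\big]
-\big[\tau^n+P^*(\tau)X(t)\big]\Big\}.
\label{T}
\end{equation}
The first term in braces contains only powers of $t$ with exponent at least
$n-N=N+1$. The second contains only exponents at most $N$. The two cannot
cancel as Laurent polynomials. Moreover, the second bracket is not
identically zero, because (\ref{u}) and (\ref{X1}) give
\begin{equation}
\tau^n+P^*(\tau)X(1)=P^*(\tau)P(\sigma)\ne0 .
\end{equation}
Thus ${\cal T}\ne0$ for all but finitely many $t$, both in scattering ($t>0$)
and in pair creation ($t<0$). We can choose $\tilde\lambda\ne0$ at any given
momentum transfer, so (\ref{nec}) fails for every admissible coupling.

Decoupling therefore forces $\nu=N$, that is, $P=ms^N$ up to a phase. In
Appendix B we show that it also forces $h_{ab}=0$ in (\ref{MA}). This gives
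(\ref{good}) and completes the proof.

The ordering in (\ref{good}) matters. Minimal substitution in
$\overline\xi(\partial\!\!\!/\,\partial\!\!\!/)^N\xi$ gives $(D_+D_-)^N$ in
place of $D_+^ND_-^N$, and so violates decoupling for every $N\ge2$.

\section{Current-current Interaction and Bosonization}

We now take the coupling (\ref{good}) and integrate over $A$. The Lagrangian
(\ref{L1}) depends on $A$ only through $A_\mu j^\mu$, where
\begin{equation}
j^\mu=\sum_{a=0}^{2N}\overline\Psi_{2N-a}\gamma^\mu\Psi_a .
\end{equation}
For $N=1$ this is the current of Ref.~\cite{BACL}, written in phase space
variables. Adding $A_\mu A^\mu/2g$ produces the Thirring interaction
$-\frac g2j_\mu j^\mu$.\footnote{We take this as the definition of the
current-current model. If the Lagrangian is written in terms of $\xi$ alone,
it agrees to first order in $g$ with adding the square of the free current.
At higher orders it includes the contact terms that come from the part of
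(\ref{good}) nonlinear in $A$.} Adding $-F_{\mu\nu}F^{\mu\nu}/4e^2$ instead
gives the higher-derivative massive Schwinger model.

Relabel the Grassmann variables by $\widetilde\Psi_a=\Psi_{2N-a}^\dagger$.
Then
\begin{equation}
{\cal L}'=\sum_{a=0}^{2N}\widetilde\Psi_a({\cal D}_a\Psi_a-\Psi_{a+1}),\qquad
{\cal D}_a=D-m\gamma^0\delta_{aN}.
\label{tri}
\end{equation}
The diagonal part describes $n$ ordinary Dirac flavors, and the remainder is
strictly triangular in the flavor index $a$. We regulate each block
${\cal D}_a$, in the ultraviolet and in the infrared, as in the ordinary
theory. The fermion determinant is then
\begin{equation}
\det(D-m\gamma^0)\,(\det D)^{2N},
\end{equation}
and the propagators at fixed $A$ are
\begin{equation}
\langle\Psi_a\widetilde\Psi_b\rangle_A=
\begin{cases}
i\,{\cal D}_a^{-1}{\cal D}_{a+1}^{-1}\cdots{\cal D}_b^{-1}&a\le b,\\
0&a>b .
\end{cases}
\label{prop}
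\end{equation}
The case $a=0$, $b=2N$ is the propagator of $\xi$.

Consider any correlation function of $A_\mu$, $j^\mu$,
$\psi=\Psi_N=D^N\xi$ and $\psi^\dagger=\widetilde\Psi_N$. At fixed $A$, its
Wick contractions consist of closed loops and of open lines that begin and
end with the index $N$. A current insertion preserves the index, and by
(\ref{prop}) a propagator never lowers it. The index is therefore constant
along every line and every loop, and only the diagonal propagators occur.
Integrating over $A$, we obtain the last result.

\medskip
{\it For every $N$ and every action of $A_\mu$, the correlation functions of
$\psi$, $\psi^\dagger$, $j^\mu$ and $A_\mu$ equal those of the ordinary
theory with one flavor $\psi$ of mass $m$ and $2N$ massless flavors, all of
positive metric, with $j^\mu$ as the total current.}
\medskip

The equality holds at finite cutoff and involves no expansion in $m$, $g$ or
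$e$. It therefore survives when both sides are renormalized in the same way.
The correspondence also respects adjoints, since $j^\mu$ is Hermitian in both
theories. Hence these functions inherit the positivity of the ordinary
theory. In the Schwinger model this refers, as usual, to gauge-invariant
quantities.

The standard bosonization rules \cite{boson} can now be applied. Let $\phi$
be the boson of the massive flavor, and let $\sqrt{2N}\,\eta$ be the sum of
the other $2N$ bosons. Then
\begin{equation}
j^\mu=-\frac1{\sqrt\pi}\,\epsilon^{\mu\nu}\partial_\nu(\phi+\sqrt{2N}\,\eta).
\end{equation}
Apart from $2N-1$ free massless scalars, the Thirring model becomes
\begin{equation}
{\cal L}=\frac12(\partial\phi)^2+\frac12(\partial\eta)^2
+\frac g{2\pi}\big[\partial(\phi+\sqrt{2N}\,\eta)\big]^2
+\frac{m\mu}\pi\cos(2\sqrt\pi\,\phi),
\end{equation}
where $\mu$ is a normal-ordering scale. Completing the square in $\eta$
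leaves one more free scalar and a sine-Gordon field with coupling
\begin{equation}
\frac{\beta^2}{4\pi}=\frac{\pi+2Ng}{\pi+(2N+1)g}.
\label{beta}
\end{equation}
For $g>-\pi/(2N+2)$ the kinetic form is positive and $\beta^2<8\pi$. For
$N=1$, and up to the normalization of $g$, (\ref{beta}) is the value found in
Ref.~\cite{BACL} from the first-order model assumed there.

In the Schwinger model the term proportional to $g$ is replaced by
\begin{equation}
-\frac{e^2}{2\pi}\Big(\phi+\sqrt{2N}\,\eta+\frac\theta{2\sqrt\pi}\Big)^2 .
\end{equation}
A shift of $\eta$ removes $\theta$, as it does whenever a massless flavor is
present. A background electric field is thus completely screened for every
$m$ and every $N\ge1$. This differs from the first-order massive Schwinger
model \cite{Coleman}.

\section{Conclusion}

Lorentz invariance, hermiticity and the absence of tachyons do not fix the
mass term of the fermion theory of order $2N+1$. They allow all the spectra
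that obey (\ref{W}), with as many as $N+1$ physical fermions. Uniqueness
returns once the physical algebra is required to survive a gauge interaction.
The only Lagrangian left is (\ref{good}), and its Thirring and Schwinger
models have the physical correlation functions of ordinary $(2N+1)$-flavor
theories. The massless modes, which drop out of the free physical Hilbert
space, then contribute through the current. They shift the sine-Gordon
coupling and screen electric fields.

Our classification assumes charge conservation, and the maximality of
${\cal F}$ refers to algebras generated by linear fields. The uniqueness
theorem uses power counting, which is what separates the two ranges of
exponents in (\ref{T}). Majorana mass terms and couplings of negative mass
dimension have not been considered.

\appendix
\numberwithin{equation}{section}

\section{Allowed Spectra}

{\it Prescribed physical masses.} Given $0<\sigma_0<\dots<\sigma_N$, consider
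\begin{equation}
Q_\varepsilon(s)=(s-\sigma_N)\prod_{l=0}^{N-1}
(s-\sigma_l)(s-\sigma_l-\varepsilon).
\end{equation}
At $\varepsilon=0$ we have $Q_\varepsilon<s^n$ on the whole real line:
\begin{itemize}
\item for $s\le0$, $Q_\varepsilon$ is negative and $|Q_\varepsilon|>|s|^n$;
\item for $0<s\le\sigma_N$, $Q_\varepsilon\le0$;
\item for $s>\sigma_N$, every factor lies between $0$ and $s$.
\end{itemize}
Strictly positive polynomials of degree exactly $2N$ form an open set among
the real polynomials of degree at most $2N$. So (\ref{W}) holds for small
$\varepsilon>0$, and for all nearby spectra. For such $\varepsilon$ the roots
are simple, and the $\sigma_l$ occupy the odd positions in increasing order.

\medskip
{\it Parity-invariant examples.} Let $T_n$ be the Chebyshev polynomial, and
let $M>0$ and $0<\alpha<\pi/2$. Since $T_n$ is odd, the relation
\begin{equation}
P(z^2)=\frac{z^n\,T_n(M/z)}{\cos\alpha}
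\end{equation}
defines a real polynomial $P$ of degree $N$. We have $Q(z^2)=0$ whenever
$M/z$ is one of the $n$ distinct numbers $w_j=\cos[(\alpha+2\pi j)/n]$,
$j=1,\dots,n$. None of them is zero and no two are opposite, because
$T_n(w_j)=\cos\alpha\ne0$. The spectrum thus consists of the $n$ distinct
masses $M/|w_j|$.

\medskip
{\it The lightest massive ghost.} Let $m_1\le\dots\le m_p$ be the nonzero
masses, with $p\ge3$ odd. For $m_1^2<s<m_2^2$, inequality (\ref{W}) gives
\begin{equation}
1\ \ge\ \prod_{j=1}^p\Big(1-\frac{m_j^2}s\Big)\ \ge\
\Big(1-\frac{m_1^2}s\Big)\Big(\frac{m_2^2}s-1\Big)^{p-1}.
\end{equation}
If $m_2>2m_1$, the choice $s=4m_1^2/3$ makes the right side larger than
$2^{p-1}/4\ge1$, a contradiction. Hence $m_2\le2m_1$. Equality holds for the
spectrum $(m,2m,2m)$ completed by zeros. The root $m_2^2$ is either multiple
or simple with negative slope, so it carries states of negative norm. Every
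mass term other than that of Ref.~\cite{BACL} thus has a massive ghost at no
more than twice the lowest nonzero mass.

\section{Uniqueness of the Ordering}

Let $P=ms^N$, and suppose that the $h_{ab}$ in (\ref{MA}) do not all vanish
for some $A$ of compact support. Replace $A$ by $\varepsilon A$ and write
\begin{equation}
h_{ab}=\varepsilon^lH_{ab}+O(\varepsilon^{l+1}),
\end{equation}
where $l\ge1$ and the $H_{ab}$ are not all zero. Recall that only $a,b<N$
occur.

We compare the series (\ref{born}) with that of the coupling (\ref{good}),
which vanishes to all orders. The two agree below order $\varepsilon^l$. At
that order they differ by the first Born term of the $H_{ab}$. For smeared
fields $\varphi$ and $\chi$, introduce the free wave functions
$u=\{\xi,\varphi^\dagger\}$ and $u'=\{\xi,\chi^\dagger\}$. If $u=(u_1,0)^T$
and $u'=(0,u_2')^T$, condition (\ref{nec}) requires
\begin{equation}
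\sum_{a,b<N}\int d^2x\,(k_+^au_2')^*\,H_{ab}\,k_-^bu_1=0 .
\label{B}
\end{equation}

By (\ref{chain}), the free fields $\Psi_{N+1},\dots,\Psi_{2N}$ are
derivatives of $\rho=\Psi_{N+1}$, so they are both positive and subsidiary.
By (\ref{car}), they are conjugate to $\Psi_{N-1},\dots,\Psi_0$. Taking
$\varphi$ and $\chi$ among their smeared combinations, we can therefore make
$u$ and $u'$ any smooth solutions of $\kappa^Nu=0$ with compact spatial
support.

Choose $(a,b)$ with $H_{ab}\ne0$ and with $a+b$ as small as possible, and
take
\begin{equation}
u_1=(x^-)^bf_1(x^+),\qquad u_2'=(x^+)^af_2(x^-),
\end{equation}
where $f_1$ and $f_2$ are test functions. A term $(a',b')$ of (\ref{B})
vanishes by differentiation if $a'>a$ or $b'>b$. Every other term except
$(a,b)$ vanishes by minimality. We are left with
\begin{equation}
\int d^2x\,H_{ab}(x)\,f_1(x^+)\,f_2(x^-)^*=0
\end{equation}
for all $f_1$ and $f_2$. This gives $H_{ab}=0$, a contradiction. Hence all
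$h_{ab}$ vanish, and $M_A=mD_+^ND_-^N$.

\end{document}
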